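\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\M{{\cal M}}
\def\tr{{\rm Tr}\,}
\def\var{{\rm Var}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Gaussian Coupling for Determinantal Random Point Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every determinantal random point field with a Hermitian kernel can be coupled with the Gaussian process of the same covariance so that the two are close on a whole Hilbert ball of test functions. If these functions are bounded by $b$, each error has an exponential tail at scale $b$. In mean square, $b$ can be replaced by the size of the increments of the functions across the kernel. The constants are absolute, and the orders are optimal.
\end{abstract}

\section{Introduction and Formulation of Results}

Throughout, $E$ is a second countable locally compact Hausdorff space with a Radon measure $\mu$, and $K$ is a Hermitian, locally trace class operator on $L^2(E,\mu)$ with $0\le K\le I$. Its kernel is chosen so that $\tr(1_BK1_B)=\int_BK(x,x)\,d\mu$ for precompact Borel sets $B$. Let $X$ be the determinantal random point field with correlation functions $\det(K(x_i,x_j))$ (see [So1]). Put
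$$d\nu=K(x,x)\,d\mu,\qquad k_0(x)=K(x,x)-\int|K(x,y)|^2d\mu(y).$$
The function $k_0$ is non-negative, and it vanishes if $K$ is a projection. For a bounded real $f$ with precompact support, the linear statistic $S_f=\sum_{x\in X}f(x)$ has variance
\begin{equation}\label{var}
\var S_f=\frac12\iint(f(x)-f(y))^2|K(x,y)|^2d\mu(x)d\mu(y)+\int f^2k_0\,d\mu .
\end{equation}
This is at most $\int f^2d\nu$, so $\bar S_f=S_f-\E S_f$ extends by continuity to all $f\in L^2(\nu)$. Let $G=(G_f)$ be the centered Gaussian process with the covariance of $(\bar S_f)$. A {\it coupling} is a realization of $X$ and $G$ on one probability space. The letters $c,C$ denote positive absolute constants.

Extending the theorem of Costin and Lebowitz [CL] on particle counts, Soshnikov proved the following result.
\medskip

\noindent{\bf Theorem} ([So2], Theorem 1) {\it Let $K_L$ be kernels as above and $f_L$ bounded functions with precompact support. Suppose that $v_L=\var S_{f_L}\to\infty$, that $\sup|f_L|=o(v_L^\epsilon)$ for every $\epsilon>0$, and that $\E S_{|f_L|}=O(v_L^\delta)$ for some $\delta>0$. Then $\bar S_{f_L}/\sqrt{v_L}$ converges in distribution to $N(0,1)$.}
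\medskip

Applied to one test function at a time, this gives the convergence of rescaled fields to generalized Gaussian processes. Much has since been learned about a single statistic. For projections of finite rank, Breuer and Duits [BD] bounded the Laplace transform in terms of the variance and $\sup|f|$ alone. Rates of convergence were obtained in [DGTT], and $J$-Hermitian kernels were treated in [LQW]. Finitely many counts are covered by the theory of stable polynomials [GLP], [MS]. For smooth statistics of the Ginibre field and its relatives, normality holds even with bounded variance [RV], [Be], [HR].

These results concern a fixed number of test functions. We prove a non-asymptotic approximation of the field itself, in which one coupling serves infinitely many test functions.

Let $H$ be a separable real Hilbert space and $F:E\to H$ a measurable map. The test functions are
$$f_u(x)=\ip{u}{F(x)},\qquad u\in{\cal U}=\{u\in H:\ f_u\in L^2(\nu)\}.$$
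For instance, $H$ may be a Sobolev space and $F(x)$ the evaluation at $x$. Define a measure $\tau_F$ on $H$ by
$$\int\Phi\,d\tau_F=\frac12\iint\Phi(F(x)-F(y))|K(x,y)|^2d\mu(x)d\mu(y)+\int\Phi(F)k_0\,d\mu .$$
By (\ref{var}), $\var\bar S_{f_u}=\int\ip uv^2\tau_F(dv)$.
\medskip

\noindent{\bf Theorem 1} {\it Suppose that for some $\beta>0$
\begin{equation}\label{hyp}
\int\ip uv^2|v|^2\,\tau_F(dv)\le\beta^2\int\ip uv^2\,\tau_F(dv)+\beta^4|u|^2,\qquad u\in{\cal U}.
\end{equation}
Then there is a coupling such that
$$\E\,(\bar S_{f_u}-G_{f_u})^2\le C\beta^2|u|^2\qquad\text{for all }u\in{\cal U}.$$}

The map $F$ need not be bounded, and for a projection kernel only its increments enter (\ref{hyp}). If $|F|\le b$, then (\ref{hyp}) holds with $\beta=2b$ for every kernel. In that case we also obtain the optimal tail.
\medskip

\noindent{\bf Theorem 2} {\it Suppose that $|F(x)|\le b$ for all $x$. Then there is a coupling such that
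$$\E\exp\left(\frac{|\bar S_{f_u}-G_{f_u}|}{Cb|u|}\right)\le2\qquad\text{for all }u\in{\cal U}\setminus\{0\}.$$}

Neither bound involves the dimension of $H$, the number of particles or the size of the covariance. No stationarity or non-degeneracy is assumed, and Theorem 2 needs no decay of the kernel.
\medskip

\noindent{\bf Remark 1} Let $H=\R^d$ and $|F|\in L^2(\nu)$, and let $\Sigma$ be the covariance matrix of the vector $\bar S_F$. Summing over coordinates, we get the Wasserstein bounds
\begin{equation}\label{wass}
W_2(\bar S_F,N(0,\Sigma))\le C\beta\sqrt d,\qquad W_q(\bar S_F,N(0,\Sigma))\le Cqb\sqrt d\quad(q\ge2).
\end{equation}
The case $d=1$ already contains the theorem quoted above, with its three conditions replaced by $\sup|f_L|=o(\sqrt{v_L})$. We do not claim this qualitative consequence as new, since it can also be reached by the method of [BD]. For the rescaled fields of [So2], with test functions $f\circ T_L$ and variances of order $v_L$, apply Theorem 2 to $F\circ T_L$. The normalized field is then within $O(v_L^{-1/2})$ of a Gaussian process at every test function $f_u$, $|u|\le1$.
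\medskip

\noindent{\bf Remark 2} The bounds cannot be improved in general. If $f=b1_B$ and $\var S_f\ge b^2$, then $\bar S_f$ lives on a translate of $b{\mathbb Z}$, so $\E|\bar S_f-G_f|\ge cb$ for every coupling. Taking $d$ disjoint sets of this kind shows that $\sqrt d$ is needed in (\ref{wass}).

Next let $K=I/2$ on $n$ points. For $f=1$ we have $|\bar S_f|\le n/2$ and $\Pr(G_f\ge n)\ge e^{-Cn}$, so no tail lighter than exponential holds uniformly. In the same example, the average of $\E(\bar S_f-G_f)^2$ over all $\pm1$-valued $f$ is at least $cn$. Thus the Hilbert ball cannot be replaced by the unit ball of $L^\infty$.
\medskip

\noindent{\bf Remark 3} The closest earlier results of this type concern sums of independent vectors, which correspond to direct sums of rank one projections. In dimension one, Theorem 1 is the analogue of Rio's fourth moment bound [Ri]. Couplings with exponential tails and constants depending on the dimension are due to Zaitsev (see [Za]). For $n$ i.i.d.\ bounded vectors, the order $b\sqrt d$ in $W_2$ was obtained up to a factor $\log n$ in [Zh], where the lattice example above also appears, and up to $\sqrt{\log n}$ in [EMZ]. Fourth moment bounds without logarithms are given in [Bo] and [FSWW], and couplings controlling all coordinates at once are studied in [Ru].
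\medskip

For stationary fields one coupling can serve all scales. Let $E=\R^d$ with Lebesgue measure, let $K(x,x)$ be a positive constant, and suppose that $|K(x,y)|^2=\phi(x-y)$. This covers the translation-invariant kernels. For an even measurable weight $w>0$ put
$$\|f\|_w^2=\int|\hat f(k)|^2w(k)\,dk,\qquad\hat f(k)=\int f(x)e^{-2\pi ik\cdot x}dx.$$

\noindent{\bf Theorem 3} {\it (a) If $\int w^{-1}dk\le1$, there is a coupling such that
$$\E\exp\bigl(|\bar S_f-G_f|/(C\|f\|_w)\bigr)\le2$$
for all real $f\in L^2(\R^d)$ with $0<\|f\|_w<\infty$.

(b) Let $K$ be a projection with $\int|x|^4\phi(x)dx<\infty$. If $\int|k|^2w^{-1}dk\le1$, there is a coupling such that $\E(\bar S_f-G_f)^2\le C_\phi\|f\|_w^2$ for all real $f\in L^2(\R^d)$, where $C_\phi$ depends only on $\phi$.}
\medskip

\noindent{\bf Example} Let $f$ be a Schwartz function and $f_L=f(\cdot/L)$, $L\ge2$. Part (a), with $w$ proportional to $|k|^d(1+\log^2|k|)$, gives an error $O(\log L)$ at $f_L$ for every kernel, in a coupling that depends on neither $f$ nor $L$.

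Part (b) gives errors tending to zero. The Ginibre field has $d=2$ and $\phi(x)=\pi^{-2}e^{-|x|^2}$. Rider and Vir\'ag [RV] showed that its scaling limit is the Gaussian process $G^0$ with $\var G^0_f=\frac1{4\pi}\int|\nabla f|^2$. We show in Section 4 that the field and $G^0$ can be defined together so that, for every Schwartz function $f$ and all $L\ge2$,
\begin{equation}\label{gin}
\E\,(\bar S_{f_L}-G^0_{f_L})^2\le C_f\,L^{-2}\log^2L .
\end{equation}
In particular, $\bar S_{f_L}-G^0_{f_L}\to0$ almost surely along the integers.
\medskip

\noindent{\bf Remark 4} We do not know whether exponential tails hold under a condition on the increments alone. Also, Theorem 1 does not yield the central limit theorem for smooth statistics of the sine process, where $\beta$ is comparable to the standard deviation.
\medskip

The coupling is built by adding Gaussian noise to the statistics and reversing time, as in [Fo] and [EMZ]. Hermite expansions of the score were used in [Bo], and Stein kernels were used for strong couplings in [Ch]. The exponential tails rely on the forward--backward martingale decomposition of Lyons and Zheng [LZ]. In place of independence we use the matrix identity (\ref{key}). Logarithmic losses are avoided by starting the noise earlier in the directions of large variance (Lemma 3).

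Sections 2--4 contain the proofs of Theorems 1--3. The reduction to finite $E$ is given in the Appendix.

\section{Proof of Theorem 1}

By Lemma 7 of the Appendix, we may assume in this section and the next that $E$ is finite, $\mu$ is the counting measure, $K=P$ is an orthogonal projection and $H=\R^d$. We rescale $F$ so that $\beta=1$. Put
$$Y=\bar S_F,\quad\Sigma={\rm Cov}\,Y,\quad\Lambda(\theta)=\log\E e^{\ip\theta Y},\quad|g|_\Sigma^2=\ip{(\Sigma+I)g}g .$$
Our task is to couple $Y$ with a vector of law $N(0,\Sigma)$. We write $|\cdot|$ for Euclidean norms, including the Hilbert--Schmidt norm of a linear map, and $\|\zeta\|_q=(\E|\zeta|^q)^{1/q}$. The transpose of a real linear map is denoted by $\top$.

Let $\M$ be the space of complex $E\times E$ matrices, regarded as a real Euclidean space with $\ip AB={\rm Re}\,\tr A^*B$. Put $v_{xy}=F(y)-F(x)$. Let $\delta_\theta$ and ${\sf v}$ be the operators on $\M$ that multiply the entry $(x,y)$ by $\ip\theta{v_{xy}}$ and by $|v_{xy}|$. If $h$ is the diagonal matrix with entries $\ip\theta{F(x)}$, then $e^{\delta_\theta}A=e^{-h}Ae^h$. Define $D:\R^d\to\M$ by
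$$D\theta=-\delta_\theta P=hP-Ph .$$
Then (\ref{var}) and (\ref{hyp}) read
\begin{equation}\label{D}
D^\top D=2\Sigma,\qquad|{\sf v}Dg|^2\le2|g|_\Sigma^2 .
\end{equation}
Write $P=UU^*$ with $U^*U=I$, put $Q=I-P$, and set
$$T=T(\theta)=Qe^hU(U^*e^hU)^{-1}U^*,\qquad\Omega(\theta)=(D\theta,T(\theta))\in\M^2.$$
Finally, define $\kappa(\theta):\M^2\to\M$ by
$$\kappa(\theta)(A,B)=\frac{e^{\delta_\theta}-1-\delta_\theta}{\delta_\theta^2}A-\frac{e^{\delta_\theta}-1}{\delta_\theta}B,$$
where the quotients are understood as entire functions of $\delta_\theta$.
\medskip

\noindent{\bf Lemma 1} {\it For all $\theta\in\R^d$ we have $\nabla\Lambda=D^\top T$ and
\begin{gather}
T-T^*-D\theta=\delta_\theta\,\kappa(\theta)\Omega(\theta),\label{key}\\
\nabla\Lambda(\theta)-\Sigma\theta=\tfrac12D^\top(T-T^*-D\theta).\label{defect}
\end{gather}
Moreover, there is a random matrix $\Xi=\Xi(X)$ such that
$$\E\,\Xi e^{\ip\theta Y}=T(\theta)\,\E e^{\ip\theta Y},\qquad\E\ip A\Xi^2\le|A|^2\quad(A\in\M).$$}

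\noindent{\bf Proof} The probability of a configuration $X$ is $|\det U_X|^2$, where $U_X$ consists of the rows of $U$ indexed by $X$. By the Cauchy--Binet formula, $\E e^{S_h}=\det(U^*e^hU)$. Differentiate the logarithm in a direction $g$, whose diagonal matrix we call $\tilde g$, and insert $I=P+Q$ after $\tilde g$. The term with $P$ is the mean of $S_{\tilde g}$. The term with $Q$ gives
$$\ip g{\nabla\Lambda}=\tr(P\tilde gQT)=\ip{Dg}T .$$
Since $Dg$ is anti-Hermitian, $D^\top T^*=-D^\top T$, and (\ref{defect}) follows.

Next, $P+T=e^hU(U^*e^hU)^{-1}U^*$, so that
\begin{equation}\label{refl}
e^{\delta_\theta}(P+T)=P+T^* .
\end{equation}
Rearranging gives (\ref{key}).

The last statement is a form of the identities of Ermakov and Zolotukhin [EZ]. For $A\in\M$ let $B=QAU$ and $\psi_A(X)=\frac d{dt}\det(U+tB)_X|_{t=0}$. Define $\Xi$ by $\ip A\Xi={\rm Re}\,(\psi_A(X)/\det U_X)$. Differentiating the Cauchy--Binet expansion of $\det((U+tB)^*e^hU)$ gives
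$$\sum_X\overline{\psi_A(X)}\,\det U_X\,e^{S_h(X)}=\det(U^*e^hU)\,\tr(A^*T),$$
which proves the first identity. Since $U^*B=0$, for real $t,t'$ we have $\det((U+tB)^*(U+t'B))=\det(I+tt'B^*B)$. The coefficient of $tt'$ is $\sum_X|\psi_A(X)|^2=\tr B^*B\le|A|^2$.\hfill$\Box$
\medskip

We now turn identities between functions of $\theta$ into estimates for random variables. Let $R\ge0$ be a $d\times d$ matrix and $V=Y+N$, where $N\sim N(0,R)$ is independent of $X$. A square integrable random vector $\hat\omega$, defined together with $V$, {\it represents} a vector-valued function $\omega(\theta)$ {\it at level} $R$ if
$$\E\,\hat\omega\,e^{\ip\theta V}=\omega(\theta)\,\E e^{\ip\theta V}\qquad\text{for all }\theta\in\R^d .$$
For example, $\Xi$, $Y$ and $N$ represent $T$, $\nabla\Lambda$ and $R\theta$.

The property is preserved if a Gaussian vector independent of $(V,\hat\omega)$ is added to $V$, so the level can always be raised. It is also preserved if $\hat\omega$ is replaced by $\E(\hat\omega|V)$. By uniqueness of the Laplace transform, this is the only representative that is a function of $V$; we call it {\it canonical}. If $R>0$ and $\rho$ is the density of $V$, integration by parts shows that the canonical representative of $\theta$ is $-\nabla\log\rho(V)$.

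For the canonical representative put
$$[\omega]_R=\sup_{|a|=1}\|\ip a{\hat\omega}\|_2 .$$
Any other representative gives an upper bound for this quantity. It is a seminorm in $\omega$ and is non-increasing in $R$. The examples above give $[T]_R=[T^*]_R\le1$ and $[\theta]_{sI}\le s^{-1/2}$.

Consider a power series with operator coefficients,
$$k(\theta)=\sum_{n\ge0}\ \sum_{l\in\{1,\dots,d\}^n}k_l\,\theta_{l_1}\cdots\theta_{l_n}.$$
We say that an entire function $m(z)=\sum m_nz^n$, $m_n\ge0$, is a {\it majorant} of $k$ if $\sum_lk_lk_l^\top\le m_n^2I$ for each $n$, the sum being over words of length $n$. Equivalently, the row $(k_l)_l$ has operator norm at most $m_n$. It follows that majorants add under sums and multiply under products. Entrywise multiplication by $\ip\theta{w_{xy}}$ has the majorant $z\max|w_{xy}|$. Put
$$\|m\|_s=\sum_nm_n\sqrt{n!}\,s^{-n/2}.$$

\noindent{\bf Lemma 2} {\it Let $k$ have a majorant $m$ with $\|m\|_s<\infty$, and let $N'\sim N(0,sI)$. There is a random operator $\hat k=\sum_n\hat k_n$, with $\hat k_n$ in the $n$-th Wiener chaos of $N'$, such that for every linear map $M$
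\begin{equation}\label{wick}
\|M\hat k_n\|_2\le m_n\sqrt{n!}\,s^{-n/2}|M|,
\end{equation}
and the following holds. If $\hat\omega$ represents $\omega$ at level $R$, $(V,\hat\omega)$ is independent of $N'$, and $A$ is a symmetric $d\times d$ matrix, then $\hat k\hat\omega$ represents $k(A\theta)\omega(\theta)$ at level $R+sA^2$. In particular,
\begin{equation}\label{mult}
[k(A\theta)\omega(\theta)]_{R+sA^2}\le\|m\|_s\,[\omega]_R .
\end{equation}}

\noindent{\bf Proof} Let $\hat k_n=s^{-n}\sum_lk_l:\!N'_{l_1}\cdots N'_{l_n}\!:$, where the colons denote the Wick product ([Ja], Chapter 3). The isometry for Wick products gives
$$\|M\hat k_n\|_2^2\le n!\,s^{-n}\sum_l|Mk_l|^2\le n!\,s^{-n}m_n^2|M|^2 .$$
Hence the series converges in $L^2$, and $\E\,\hat ke^{\ip\theta{N'}}=k(\theta)\E e^{\ip\theta{N'}}$. Replace $\theta$ by $A\theta$ here and use independence, with $V+AN'$ in the role of $V$. This proves the representation. For (\ref{mult}), condition on $N'$ and apply (\ref{wick}) to $M=a^\top$.\hfill$\Box$
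\medskip

The next lemma bounds the Fisher information of $V$. Let $s_0=10^4$. For $i\ge0$ let $\Pi_i$ be the spectral projection of $\Sigma$ onto the eigenvalues larger than $4^i$, and put
$$R_i=2s_0I+s_0\sum_{j\ge i}\Pi_j .$$

\noindent{\bf Lemma 3} {\it We have $[(\Sigma+I)^{1/2}\theta]_{R_i}\le10\cdot2^i$. Consequently $[\Omega]_{R_0}\le C$.}
\medskip

\noindent{\bf Proof} Denote the left side by $J_i$. Let $\chi$ be the operator on $\M$ that keeps the entries with $|v_{xy}|\le2$ and deletes the others. By (\ref{D}),
$$|\theta|_\Sigma^2=|\theta|^2+\tfrac12|D\theta|^2\le|\theta|^2+\tfrac12|\chi D\theta|^2+\tfrac14|\theta|_\Sigma^2 .$$
So $(\Sigma+I)^{1/2}\theta$ is the image of $(\theta,\chi D\theta)$ under a linear map of operator norm at most 2. Therefore $J_i\le2s_0^{-1/2}+2[\chi D\theta]_{R_i}$.

Put $\theta'=\Pi_i\theta$, $\theta''=\theta-\theta'$ and $\varphi(z)=(e^z-1-z)/z$. By (\ref{refl}),
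$$D\theta=e^{\delta_\theta}T-T^*+(e^{\delta_\theta}-1-\delta_\theta)P .$$
Comparing the last term with its value at $\theta'$, we obtain
$$\chi D\theta=\chi e^{\delta_\theta}T-\chi T^*-\chi\varphi(\delta_{\theta'})D\theta'-\int_0^1\chi\,(e^{\delta_{\theta'+t\theta''}}-1)D\theta''\,dt .$$
Both $\chi(e^{\delta_\theta}-1)$ and $\chi\varphi(\delta_\theta)$ have the majorant $m=e^{2z}-1$, and $\|m\|_{s_0}\le\epsilon:=1/49$. We bound the seminorm $[\cdot]_{R_i}$ of each term by (\ref{mult}).

The first two terms contribute at most $2+\epsilon$. For the third, take $A=\Pi_i$ and $R=R_{i+1}$, so that $R+s_0A^2=R_i$. The contribution is at most $\epsilon[D\theta']_{R_{i+1}}\le\epsilon\sqrt2J_{i+1}$. For the fourth, take $A=\Pi_i+t(I-\Pi_i)$ and $R=s_0I$, so that $R+s_0A^2\le R_i$. The operator norm of $D(I-\Pi_i)$ is at most $\sqrt2\cdot2^i$, so the contribution is at most $\epsilon\sqrt{2/s_0}\,2^i$. Altogether,
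$$J_i\le5\cdot2^i+\tfrac14J_{i+1}.$$
The sequence $J_i$ is finite and eventually constant, so iteration gives $J_i\le10\cdot2^i$. Finally, $[\Omega]_{R_0}\le\sqrt2J_0+1$.\hfill$\Box$
\medskip

\noindent{\bf Lemma 4} {\it Let $\eta$ be the canonical representative of $\nabla\Lambda(\theta)-\Sigma\theta$ at level $R$. Then for every $g\in\R^d$
$$\|\ip g\eta\|_2\le\begin{cases}C2^i|g|_\Sigma&\text{if }R\ge R_i,\\ Cs^{-1/2}|g|_\Sigma&\text{if }R\ge R_0+sI,\ s>0.\end{cases}$$}

\noindent{\bf Proof} The first bound follows from Lemma 3 and $\|\ip gY\|_2\le|g|_\Sigma$. For the second, let $\chi$ now keep the entries with $|v_{xy}|^2\le s$. By (\ref{key}) and (\ref{defect}),
$$2\ip g{\nabla\Lambda-\Sigma\theta}=\ip{(1-\chi)Dg}{T-T^*-D\theta}+\ip{{\sf v}Dg}{\chi{\sf v}^{-1}\delta_\theta\kappa(\theta)\Omega},$$
where ${\sf v}^{-1}\delta_\theta$ is zero on the entries with $v_{xy}=0$. By (\ref{D}), $|(1-\chi)Dg|\le\sqrt{2/s}\,|g|_\Sigma$, so Lemma 3 handles the first term. The operator $\chi{\sf v}^{-1}\delta_\theta\kappa(\theta)$ has the majorant $m=2ze^{\sqrt sz}$, and $\|m\|_s\le Cs^{-1/2}$. The second term is therefore handled by (\ref{D}), (\ref{mult}) and Lemma 3.\hfill$\Box$
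\medskip

We can now construct the coupling. Let $I_i=[-s_0(i+1),-s_0i)$ for $i\ge0$. Put $\Pi(t)=\Pi_i$ on $I_i$ and $\Pi(t)=I$ for $t\ge0$; note that $\Pi(t)=0$ near $-\infty$. Take $N_-\sim N(0,2s_0I)$ and a two-sided Brownian motion $B$, independent of each other and of $X$, and let
$$V_-=Y+N_-,\qquad V_t=V_-+\int_{-\infty}^t\Pi(r)\,dB_r .$$
The level of $V_t$ is $R(t)=2s_0I+\int_{-\infty}^t\Pi(r)dr$. It satisfies $R(t)\ge R_{i+1}$ on $I_i$, and $R(t)=R_0+tI$ for $t\ge0$. The covariance matrices of $V_t$ and $V_-$ are $\Gamma_t=\Sigma+R(t)$ and $\Gamma_-=\Sigma+2s_0I$. All these matrices are functions of $\Sigma$, so they commute.

Let $\rho_t$ be the density of $V_t$, and put
$$\sigma_t=\nabla\log\rho_t(V_t),\qquad\eta_t=V_t+\Gamma_t\sigma_t .$$
These are the canonical representatives of $-\theta$ and of $\nabla\Lambda-\Sigma\theta$ at level $R(t)$. Let ${\cal G}_t$ be the $\sigma$-algebra generated by $V_r$, $r\ge t$. By uniqueness of canonical representatives, for $t<t'$
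\begin{gather}
\E(\sigma_t|{\cal G}_{t'})=\sigma_{t'},\qquad\E(\eta_t|{\cal G}_{t'})=\eta_{t'},\label{mart}\\
\E(V_t-V_{t'}|{\cal G}_{t'})=(R(t')-R(t))\sigma_{t'}.\notag
\end{gather}
Define
$$\hat B_t=V_t-V_-+\int_{-\infty}^t\Pi(r)\sigma_r\,dr .$$
Then $\hat B_t-\hat B_{t'}$ is a continuous ${\cal G}_t$-martingale as $t$ decreases from $t'$, with quadratic variation $\int_t^{t'}\Pi(r)dr$. By L\'evy's theorem, $\hat B$ has independent Gaussian increments with covariance $\Pi(t)dt$. Since $\Gamma_t'=\Pi(t)$, the vector
$$Z_-=-\int_{-\infty}^\infty\Gamma_-\Gamma_t^{-1}d\hat B_t$$
has law $N(0,\Gamma_-)$. On an extension of the probability space, write $Z_-=Z+N_-'$ with $Z\sim N(0,\Sigma)$ and $N'_-\sim N(0,2s_0I)$. The pair $(Y,Z)$ is our coupling.

We have $d(\Gamma_t^{-1}V_t)=\Gamma_t^{-1}d\hat B_t-\Gamma_t^{-2}\Pi(t)\eta_t\,dt$, and $\Gamma_t^{-1}V_t\to0$ in $L^2$ as $t\to\infty$. Integrating, we get for a unit vector $u$
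\begin{equation}\label{err}
\ip u{Y-Z}=\ip u{N'_--N_-}+\int_{-\infty}^\infty\ip{g_t}{\eta_t}dt,\qquad g_t=\Gamma_-\Gamma_t^{-2}\Pi(t)u .
\end{equation}
The first term has $L^2$ norm at most $C$. For the integral we use the following consequence of (\ref{mart}):
\begin{equation}\label{orth}
\E\ip g{\eta_t}\ip{g'}{\eta_{t'}}=\E\ip g{\eta_{t'}}\ip{g'}{\eta_{t'}},\qquad t<t' .
\end{equation}

Consider first $t\ge0$. There $\Gamma_t\ge\Gamma_-+tI$ and $\Sigma+I\le\Gamma_-$, so
\begin{equation}\label{gint}
\int_0^\infty|g_t|_\Sigma^2\,dt\le\tfrac13 .
\end{equation}
By (\ref{orth}), Lemma 4 and Hardy's inequality,
$$\E\Bigl(\int_0^\infty\ip{g_t}{\eta_t}dt\Bigr)^2\le C\int_0^\infty|g_{t'}|_\Sigma\,\frac1{t'}\int_0^{t'}|g_t|_\Sigma\,dt\,dt'\le C .$$

For $t<0$ we prove a little more, for use in Section 3. Let $p\ge0$ be an integer and $c_i=2^i|(\Sigma+I)^{-1/2}\Pi_{i+p}u|$. Then $|\Pi_{i+p}g_t|_\Sigma\le2^{-i}c_i$ on $I_i$. Summing a geometric series for each eigenvalue of $\Sigma$ gives $\sum_ic_i^2\le\frac43\,4^{-p}$. By (\ref{orth}) and Lemma 4,
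\begin{equation}\label{neg}
\E\Bigl(\sum_{i\ge0}\int_{I_i}\ip{\Pi_{i+p}g_t}{\eta_t}dt\Bigr)^2\le C\sum_{i'\le i}2^{i'-i}c_ic_{i'}\le C4^{-p}.
\end{equation}
For $p=0$ this bounds the part of the integral in (\ref{err}) over $t<0$, and Theorem 1 follows.\hfill$\Box$

\section{Proof of Theorem 2}

Rescale $F$ so that $b=1/2$. Then $|v_{xy}|\le1$ and (\ref{D}) holds, so we can keep the notation and the coupling of Section 2. Now $\delta_\theta$ has the majorant $z$, and $\kappa$ has the majorant $2e^z$.

The matrix $\Xi$ is controlled only in $L^2$. We therefore work with norms that allow an exponentially small $L^2$ remainder. For an integer $p\ge1$ put
$$\|\zeta\|_{(p)}=\inf\{\|\zeta'\|_\infty+2^p\|\zeta''\|_2:\ \zeta=\zeta'+\zeta''\}.$$
This norm dominates $\|\zeta\|_2$, and conditional expectations do not increase it. If $r>\|\zeta\|_{(p)}$, we can choose $|\zeta'|\le r$ and $\|\zeta''\|_2\le2^{-p}r$. Then $|\zeta|\le2|\zeta''|$ on $\{|\zeta|>2r\}$, and so
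\begin{equation}\label{trunc}
\|\zeta1_{\{|\zeta|>2r\}}\|_2\le2^{1-p}r,\qquad\Pr(|\zeta|>2r)\le4^{-p}.
\end{equation}
It is thus enough to prove that
\begin{equation}\label{goal}
\|\ip u{Y-Z}\|_{(p)}\le Cp\qquad\text{for all }p\ge1,\ |u|=1 .
\end{equation}

Truncation at $2^n\|\zeta\|_{2+2p/n}$ shows that for every $n\ge1$
\begin{equation}\label{Lq}
\|\zeta\|_{(p)}\le(2^n+1)\|\zeta\|_{2+2p/n}.
\end{equation}
We also need a product rule. Suppose that $\|\ip a\zeta\|_{2p+2}\le r|a|$ for all $a$. By Minkowski's inequality, $\|M\zeta\|_{2p+2}\le r|M|$ for every linear map $M$. If $\hat M$ is a random linear map independent of $\zeta$, then
\begin{equation}\label{prod}
\|\hat M\zeta\|_{(p)}\le3r\|\hat M\|_{(p)} .
\end{equation}
Indeed, split $\hat M$ into two functions of $\hat M$ as in the definition of the norm, and apply (\ref{Lq}) with $n=1$ to the term coming from the bounded part.

The following Bernstein inequality is essentially that of [BD].
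\medskip

\noindent{\bf Lemma 5} {\it For all $\ell\in\R^d$, $\ \|\ip\ell Y\|_{2p+2}\le C\sqrt p\,|(\Sigma+pI)^{1/2}\ell|$.}
\medskip

\noindent{\bf Proof} Let ${\cal Q}A=QAP$; this is an orthogonal projection in $\M$. Since ${\cal Q}T=T$ and ${\cal Q}T^*=0$, (\ref{key}) gives
\begin{equation}\label{T}
T={\cal Q}(D\theta+\delta_\theta\kappa\Omega).
\end{equation}
If $|\theta|\le1/10$, the operator norm of $\delta_\theta\kappa$ is at most $1/4$, and hence $|T|\le2|D\theta|$. So $\ip\theta{\nabla\Lambda(\theta)}\le4\ip{\Sigma\theta}\theta$, which gives $\Lambda(\theta)\le2\ip{\Sigma\theta}\theta$. If $|(\Sigma+pI)^{1/2}\ell|=1$, we may take $\theta=\pm\sqrt p\,\ell/10$. This yields $\E\exp(\sqrt p\,|\ip\ell Y|/10)\le2e^{p/50}$, and the lemma follows.\hfill$\Box$
\medskip

\noindent{\bf Lemma 6} {\it There are an absolute constant $L$ and functions $\alpha_g:\R^d\to\R^d$, linear in $g$, such that
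$$\ip g{\nabla\Lambda(\theta)-\Sigma\theta}=\ip\theta{\alpha_g(\theta)},$$
and such that, at every level $R\ge R_0+(L+1)pI$, the function $\alpha_g$ has a canonical representative with $\|\hat\alpha_g\|_{(p)}\le C\sqrt p\,|g|_\Sigma$.}
\medskip

\noindent{\bf Proof} Define $M:\M\to\R^d$ by $(MA)_l=\frac12\ip{\delta_{e_l}Dg}A$, where $(e_l)$ is the standard basis. Then $|M|=\frac12|{\sf v}Dg|\le|g|_\Sigma$. By (\ref{key}) and (\ref{defect}), the function $\alpha_g=M\kappa\Omega$ satisfies the required identity.

We derive a fixed point equation for $\Omega$. Put
$$\omega_0=D(\Sigma+pI)^{-1}(\nabla\Lambda+p\theta),\qquad W=\tfrac12D(\Sigma+pI)^{-1}D^\top .$$
By (\ref{D}), $0\le W\le I$. Equations (\ref{key}), (\ref{defect}) and (\ref{T}) give
$$D\theta=\omega_0-W\delta_\theta\kappa\Omega,\qquad T={\cal Q}\omega_0+{\cal Q}(I-W)\delta_\theta\kappa\Omega .$$
That is, $\Omega=\Omega_0+k\Omega$, where $\Omega_0=(\omega_0,{\cal Q}\omega_0)$ and $k=(-W,{\cal Q}(I-W))\delta_\theta\kappa$. The series $k$ has the majorant $2ze^z$. After $p$ iterations,
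\begin{equation}\label{neu}
\alpha_g=\sum_{j=0}^{p-1}M\kappa k^j\Omega_0+M\kappa k^p\Omega .
\end{equation}

For $0\le j\le p$, apply Lemma 2 with $s=Lp$ to $\kappa k^j$, which has the majorant $m(z)=2e^z(2ze^z)^j$. Let $\hat M_j$ be the resulting random operator multiplied on the left by $M$. We claim that, if $L$ is large enough,
\begin{equation}\label{Mj}
\|\hat M_j\|_{(p)}\le C2^{-j}|M| .
\end{equation}
A vector $\zeta$ in the $n$-th Wiener chaos satisfies $\|\zeta\|_q\le(q-1)^{n/2}\|\zeta\|_2$ for $q\ge2$. This is hypercontractivity ([Ja], Chapter 5); the vector case follows by Minkowski's inequality. Together with (\ref{wick}) and (\ref{Lq}), it gives
$$\|\hat M_j\|_{(p)}\le|M|\sum_nm_n\Bigl(\frac{9(n+2p)}{Lp}\Bigr)^{n/2}.$$
Let $\gamma\sim N(0,1)$ and $y=1+|\gamma|/\sqrt p$. Since $\E|\gamma|^n\ge(cn)^{n/2}$, we have $(2+n/p)^{n/2}\le C^n\E y^n$. So the last sum is at most $\E\,m(\epsilon y)$ with $\epsilon=C/\sqrt L$. For $\epsilon\le1$, using $y\le e^y$ and $2j+1\le3p$, we get
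$$\E\,m(\epsilon y)\le2(2\epsilon)^j\,\E e^{(2j+1)y}\le4(2\epsilon)^je^{5(2j+1)/2}.$$
This proves (\ref{Mj}) once $4e^5\epsilon\le1$.

At level $pI$, the function $\Omega_0$ is represented by the image of the vector $(\Sigma+pI)^{-1/2}(Y+N)$ under a map of operator norm at most 2. By Lemma 5, this representative satisfies the hypothesis of (\ref{prod}) with $r=C\sqrt p$. Hence the $j$-th term of the sum in (\ref{neu}) has a representative at level $(L+1)pI$ of norm at most $C2^{-j}\sqrt p\,|M|$.

The last term of (\ref{neu}) is represented at level $R_0+LpI$ by $\hat M_p\hat\Omega$, where $\hat\Omega$ is canonical at level $R_0$ and independent of $\hat M_p$. By (\ref{Mj}) and Lemma 3,
$$\|\hat M_p\hat\Omega\|_{(p)}\le2^p\|\hat M_p\hat\Omega\|_2\le2^p\|\hat M_p\|_2\,[\Omega]_{R_0}\le C|M| .$$
It remains to raise all the levels to $R$, pass to canonical representatives and add.\hfill$\Box$
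\medskip

We now prove (\ref{goal}). By (\ref{Lq}), the first term of (\ref{err}) has norm at most $C\sqrt p$. Put $t_p=(L+2)p$ and split $g_t=g_t^{(1)}+g_t^{(2)}+g_t^{(3)}$, where
$$g^{(1)}_t=g_t1_{\{t\ge t_p\}},\qquad g^{(2)}_t=\sum_{i\ge0}1_{I_i}(t)\,\Pi_{i+p}g_t .$$
By (\ref{neg}), the contribution of $g^{(2)}$ has norm at most $C$.
\medskip

{\it The contribution of $g^{(1)}$.} For $t\ge t_p$, let $a(t,V_t)$ be the canonical representative of $\alpha_{g_t}$ at level $R(t)$. For fixed $g$, the product of $\rho_t$ with the canonical representative of $\alpha_g$ evolves by convolution with the heat kernel from time $(L+1)p$ on. So $a$ is a smooth function. The identity of Lemma 6 is the Laplace transform of the equation $\ip{g_t}{\eta_t}\rho_t=-{\rm div}(a\rho_t)$. Thus
$$\ip{g_t}{\eta_t}=-{\rm div}\,a(t,V_t)-\ip{a(t,V_t)}{\sigma_t}.$$

On a finite interval $[t_p,t']$, let ${\cal I}_1$ be the It\^o integral of $a(t,V_t)$ against $dV_t=dB_t$. Let ${\cal I}_2$ be its backward It\^o integral against $d\hat B_t$, relative to $({\cal G}_t)$. These are limits in probability of Riemann sums in which $a$ is evaluated at the left and at the right endpoints, respectively. The quadratic covariation of $a(t,V_t)$ with $V_t$ has trace $\int{\rm div}\,a\,dt$, and $d\hat B_t=dV_t+\sigma_tdt$. Hence
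$$\int_{t_p}^{t'}\ip{g_t}{\eta_t}dt={\cal I}_1-{\cal I}_2 .$$

By Lemma 6, $\|a(t,V_t)\|_{(p)}<r_t:=C\sqrt p\,|g_t|_\Sigma$, and $\int r_t^2dt\le Cp$ by (\ref{gint}). Split $a$ according to whether $|a|\le2r_t$. In each of ${\cal I}_1$ and ${\cal I}_2$, the bounded part gives a continuous martingale with quadratic variation at most $Cp$. Its $L^{2p+2}$ norm is therefore at most $Cp$. By (\ref{trunc}) and the It\^o isometry, the other part has $L^2$ norm at most $C2^{-p}\sqrt p$. So $\|{\cal I}_1-{\cal I}_2\|_{(p)}\le Cp$ uniformly in $t'$, and we let $t'\to\infty$.
\medskip

{\it The contribution of $g^{(3)}$.} We use an eigenbasis of $\Sigma$. Let $\lambda_j$, $\gamma_j$ and $\gamma_j(t)$ be the eigenvalues of $\Sigma$, $\Gamma_-$ and $\Gamma_t$. The $j$-th coordinate of $g^{(3)}_t$ is $u_j\gamma_j\gamma_j(t)^{-2}1_{A_j}(t)$, where $A_j$ is the union of $[0,t_p)$ and the intervals $I_i$ with $4^i<\lambda_j\le4^{i+p}$. The set $A_j$ has measure at most $Cp$, and $\gamma_j'(t)=1$ on it. By the definitions of $\eta_t$ and $\hat B_t$,
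$$\int\ip{g^{(3)}_t}{\eta_t}dt=\ip\ell Y+\int\ip{g_t^{(3)}}{V_t-Y}dt+\int\ip{\Gamma_tg^{(3)}_t}{d\hat B_t-dV_t},$$
where $\ell=\int g_t^{(3)}dt$.

We have $|\ell_j|\le|u_j|\min(1,Cp/\gamma_j)$, so $(\lambda_j+p)\ell_j^2\le Cp\,u_j^2$. Lemma 5 then gives $\|\ip\ell Y\|_{2p+2}\le Cp$. The second term is a sum over $j$ of independent centered Gaussian variables, with standard deviations at most
$$|u_j|\int_{A_j}\gamma_j\gamma_j(t)^{-3/2}dt\le|u_j|\,|A_j|^{1/2}\Bigl(\int_{A_j}\gamma_j^2\gamma_j(t)^{-3}dt\Bigr)^{1/2}\le C\sqrt p\,|u_j| .$$
The third term is a difference of two centered Gaussian variables, each of variance at most $\sum_ju_j^2|A_j|\le Cp$. So all three terms have $L^{2p+2}$ norm at most $Cp$.

By (\ref{Lq}), this completes the proof of (\ref{goal}) and of Theorem 2.\hfill$\Box$

\section{Proof of Theorem 3}

Let $H$ be the real Hilbert space of functions $u\in L^2(\R^d;{\mathbb C})$ with $u(-k)=\overline{u(k)}$. For part (a), put $F(x)(k)=e^{-2\pi ik\cdot x}w(k)^{-1/2}$. Then $|F|\le1$. For $u=\hat f\sqrt w$ we have $f_u=f$ and $|u|=\|f\|_w$, so Theorem 2 applies.

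For part (b), define $F$ in the same way from the weight $w_n=w+1/n$, whose reciprocal is integrable. Then $|F(x)-F(y)|\le2\pi|x-y|$ for every $n$. Put
$$m_j(k)=\int(1-\cos2\pi k\cdot x)|x|^j\phi(x)\,dx,\qquad j=0,2 .$$
Since $k_0=0$, Plancherel's theorem gives $\var\bar S_f=\int|\hat f|^2m_0$. It also shows that the left side of (\ref{hyp}) is at most $4\pi^2\int|\hat f_u|^2m_2$.

The moment condition gives $m_2(k)\le C_\phi\min(1,|k|^2)$. The function $m_0$ is continuous, is positive for $k\ne0$, tends to $\int\phi>0$ at infinity, and has a positive definite Hessian at the origin. Hence $m_2\le C_\phi m_0$, and (\ref{hyp}) holds with $\beta$ depending only on $\phi$. Theorem 1 gives the assertion for $w_n$. We let $n\to\infty$ by the compactness argument at the end of the Appendix, applied to a sequence of functions that is dense for the norm $\|f\|_{w+1}$. Theorem 3 follows.\hfill$\Box$
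\medskip

To obtain (\ref{gin}), note that the Ginibre field has $m_0(k)=\pi^{-1}(1-e^{-\pi^2|k|^2})$. Apply part (b) with $w=2\pi^2|k|^4(1+\log^2|k|)$. Write $G_f={\cal W}(\sqrt{m_0}\,\hat f)$, where ${\cal W}$ is a white noise on $H$, and put $G^0_f={\cal W}(\sqrt\pi\,|k|\hat f)$. Since $|\sqrt{m_0}-\sqrt\pi\,|k||\le C|k|^2$, we get $\E(\bar S_f-G^0_f)^2\le C\|f\|_w^2$. A change of variables gives $\|f_L\|_w^2\le C_fL^{-2}\log^2L$.

\section*{Appendix}

\noindent{\bf Lemma 7} {\it It suffices to prove Theorems 1 and 2 for finite $E$, a projection kernel and $H=\R^d$, in the form of a coupling of $Y=\bar S_F$ with a vector of law $N(0,{\rm Cov}\,Y)$.}
\medskip

\noindent{\bf Proof} Suppose first that $H=\R^d$ and $|F|\in L^2(\nu)$. The existence of the required coupling of $Y$ is preserved when the law of $Y$ and its covariance $\Sigma$ converge. Indeed, the couplings are tight, and the bounds pass to a weak limit by Fatou's lemma.

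Condition (\ref{hyp}) says that $\Sigma_4\le\beta^2\Sigma+\beta^4I$, where $\Sigma_4=\int vv^\top|v|^2\tau_F(dv)$. If $\Sigma_4$ converges as well, the approximating systems eventually satisfy (\ref{hyp}) with $2\beta$ in place of $\beta$. So it is enough to approximate the law of $Y$, $\Sigma$ and $\Sigma_4$ by finite systems, keeping $|F|\le b$ in the case of Theorem 2.

Truncating the coordinates of $F$ does not increase their absolute values or increments. By dominated convergence we may therefore take $F$ bounded. Since $\int|v|^qd\tau_F\le2^q\int|F|^qd\nu$, approximation in $L^2(\nu)\cap L^4(\nu)$ then reduces the problem to $F=\sum_iw_i1_{B_i}$, with finitely many disjoint precompact sets $B_i$. This step can be carried out so as to preserve $|F|\le b$.

Let $C_{ij}$ be the covariance of the numbers of particles in $B_i$ and $B_j$. For an even function $\Phi$ with $\Phi(0)=0$,
$$\int\Phi\,d\tau_F=\sum_{i,j}C_{ij}\bigl(\Phi(w_i)-\tfrac12\Phi(w_i-w_j)\bigr).$$
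So the law of $Y$, $\Sigma$ and $\Sigma_4$ depend only on the joint law of the counts. Its generating function is $\det(I+\sum_i(z_i-1)1_{B_i}K_B)$, where $K_B$ is the compression of $K$ to $\bigcup B_i$ (see [So1]).

The finite rank spectral truncations $K'$ of $K_B$ converge in trace norm. The generating functions then converge locally uniformly, so the laws and the moments converge. The space $\bigoplus_i1_{B_i}{\rm Ran}\,K'$ is finite-dimensional and invariant under $K'$ and each $1_{B_i}$. Choose an orthonormal basis in each summand. Then $K'$ becomes a matrix on a finite set divided into blocks, with the same generating function. Put $F=w_i$ on the $i$-th block. As in [Ly], the field with kernel $K'$ is the restriction to the first copy of this set of the field with the projection kernel
$$\begin{pmatrix}K'&\sqrt{K'-K'^2}\\ \sqrt{K'-K'^2}&I-K'\end{pmatrix}.$$
We put $F=0$ on the second copy. This settles the case $H=\R^d$.

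In general, choose a sequence $u_i$ that is dense in ${\cal U}$ for the norm $|u|+\|f_u\|_{L^2(\nu)}$. The projection of $F$ onto the span of $u_1,\dots,u_n$ is square integrable and satisfies the same hypothesis as $F$. So the sequences $(\bar S_{f_{u_i}})_{i\ge1}$ and $(G_{f_{u_i}})_{i\ge1}$ have a coupling in which the required bound holds for $i\le n$. The couplings of two fixed laws on $\R^{\mathbb N}$ form a weakly compact set, and any limit point satisfies the bound for all $i$. Using regular conditional distributions, we extend it to a coupling of $X$ and $G$. Density and Fatou's lemma then give the bound for every $u\in{\cal U}$.\hfill$\Box$

\end{document}
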